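# The Ado theorem and associative envelopes for finite Lie conformal superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finite torsion-free Lie conformal superalgebra has a faithful representation on a free module of finite rank. The proof uses no classification and extends to Lie pseudoalgebras. We also prove that every finite Lie conformal superalgebra, with or without torsion, embeds in an associative conformal superalgebra. This settles two conjectures stated by Roitman. In addition, every finite torsion-free complex Lie conformal algebra embeds in a finite semisimple one, and every quadratic Lie conformal superalgebra embeds in an associative one. Finally, linear growth of the locality function does not guarantee an associative embedding.

## 1. Introduction

Kolesnikov and Nesterenko [KN] proved that every finitely generated Novikov conformal algebra embeds in a commutative conformal algebra with a derivation. The model for such embedding theorems is the passage from associative algebras to Lie algebras, and for conformal algebras the basic questions about that passage have remained open.

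Roitman [R1] showed that not every Lie conformal algebra embeds in an associative one. For a finitely generated algebra, a necessary condition is linear growth of its locality function. Call a conformal algebra or module *finite* if it is finitely generated over $\Bbbk[\partial]$. The main questions are the following.

1. Does every finite torsion-free Lie conformal algebra have a finite faithful module? This is the conformal Ado conjecture [R2, K1, K2]. For superalgebras it is posed in [KKP].
2. Does every finite Lie conformal algebra embed in an associative conformal algebra? This is conjectured in [R2]; see also [K1, K2, Koz].
3. Does every quadratic Lie conformal algebra embed in an associative one [Koz]? Quadratic algebras are those built from Gelfand–Dorfman algebras, in particular from Novikov algebras.
4. Is linear growth of the locality function sufficient for an embedding [R2]?

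**Previous results.** Roitman [R2] proved embeddability for algebras with bounded locality function and for nilpotent algebras. Kolesnikov proved the Ado conjecture for solvable algebras [K1], and then for all algebras whose solvable radical splits off [K2]. The Levi theorem fails for conformal algebras [BKV], so this is a real restriction.

For quadratic algebras, the known results assume that the Gelfand–Dorfman algebra is *special*, that is, embeds in a differential Poisson algebra. Under this assumption, finite quadratic superalgebras have finite faithful modules [KKP], and quadratic algebras have associative envelopes of locality 3 [Koz]. Non-special Gelfand–Dorfman algebras exist [KKP].

**New results.** We answer all four questions. The ground field $\Bbbk$ has characteristic zero.

**Theorem A.** *Let $L$ be a finite torsion-free Lie conformal superalgebra. There are a finite-dimensional Lie superalgebra $\mathfrak a$ and a homomorphism $L\to\operatorname{Cur}\mathfrak a$ that is injective on the centre of $L$. Consequently, $L$ has a faithful module that is free of finite rank over $\Bbbk[\partial]$.*

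*More generally, let $\mathfrak d$ be a finite-dimensional Lie algebra. Every finite torsion-free Lie pseudo-superalgebra over $U(\mathfrak d)$ has a finite torsion-free faithful module.*

Torsion elements act by zero on every module, so torsion-freeness is necessary. For the same reason, Theorem A does not answer Question 2 for central extensions such as the Virasoro and affine algebras.

**Theorem B.** *Every finite Lie conformal superalgebra embeds in an associative conformal superalgebra.*

For Lie conformal algebras, Theorem A has a sharper form.

**Theorem C.** *Every finite torsion-free Lie conformal algebra $L$ over $\mathbb C$ embeds in $(\mathrm{Vir}\ltimes\operatorname{Cur}\mathfrak{sl}_n)^{\oplus r}$ for some $n,r$. It embeds in some $\operatorname{Cur}\mathfrak{sl}_n$ if and only if $\mathrm{Vir}$ is not a quotient of $L$.*

**Theorem D.**

*(a) Every quadratic Lie conformal superalgebra, finite or not, embeds in an associative conformal superalgebra with locality at most 3 on the standard generators.*

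*(b) There is a torsion-free Lie conformal algebra with four generators and locality function $S(l)\le l$ that embeds in no associative conformal algebra.*

The key to Theorem A is Proposition 3.2. It is a dimension count showing that the coadjoint module has enough locally finite vectors to detect the centre, and it replaces the Levi decomposition. Theorems B and C also use the known description of finite irreducible modules, stated in Section 5.

## 2. Conventions

We follow [Kac]. Put $H=\Bbbk[\partial]$, except in Sections 3 and 4.2. Subobjects are $\mathbb Z_2$-graded, homomorphisms and derivations are even, and formulas with signs are written for homogeneous elements.

A module $V$ over a Lie conformal superalgebra $L$ is an $H$-module with an action $a_\lambda v=\sum_n\frac{\lambda^n}{n!}a_{(n)}v\in V[\lambda]$ such that

$$(\partial a)_\lambda v=-\lambda\,a_\lambda v,\qquad a_\lambda\partial v=(\partial+\lambda)a_\lambda v,\qquad [a_\lambda,b_\mu]=[a_\lambda b]_{\lambda+\mu}.$$

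An associative conformal superalgebra $A$ becomes a Lie conformal superalgebra $A^{(-)}$ under

$$[a_\lambda b]=a_\lambda b-(-1)^{|a||b|}b_{-\partial-\lambda}a .$$

An embedding of $L$ in $A$ means an embedding in $A^{(-)}$.

For a nonzero polynomial $p$, multiplication by $p(-\lambda)$ or $p(\partial+\lambda)$ is injective on $V[\lambda]$. This gives the following fact.

**(T)** Torsion elements of $L$ act by zero, and torsion elements of a module are killed by $L$.

In particular, the *saturation* $\{v: p(\partial)v\in V'\text{ for some }p\ne0\}$ of a submodule $V'$ is a submodule.

The current algebra $\operatorname{Cur}\mathfrak a=H\otimes\mathfrak a$ has $[a_\lambda b]=[a,b]$ for $a,b\in\mathfrak a$. The algebra $\mathrm{Vir}=H\ell$ has $[\ell_\lambda\ell]=(\partial+2\lambda)\ell$. For a finite-dimensional space $U$, we identify $\mathrm{Vir}\ltimes\operatorname{Cur}\mathfrak{gl}(U)$ with the algebra of conformal endomorphisms of $H\otimes U$ of the form

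$$u\mapsto f(\lambda)\,\partial u+\phi(\lambda)u\qquad(u\in U;\ f\in\Bbbk[\lambda],\ \phi\in(\operatorname{End}U)[\lambda]).\tag{1}$$

**The annihilation algebra.** Let $L$ be finite and torsion-free, with homogeneous $H$-basis $b_1,\dots,b_k$. Its annihilation algebra $\mathfrak g=\mathfrak g(L)$ is spanned by symbols $a_{(n)}$, $n\ge0$, linear in $a\in L$, with

$$(\partial a)_{(n)}=-na_{(n-1)},\qquad [a_{(m)},b_{(n)}]=\sum_j\binom mj(a_{(j)}b)_{(m+n-j)}.$$

The elements $(b_i)_{(n)}$ form a basis. Put $\tilde{\mathfrak g}=\Bbbk\partial\ltimes\mathfrak g$, where $[\partial,a_{(n)}]=(\partial a)_{(n)}$.

Let $\mathfrak g^N$ be the span of the $(b_i)_{(n)}$ with $n\ge N$. The bracket formula gives a constant $\kappa$ such that

$$[\tilde{\mathfrak g},\mathfrak g^{N+\kappa}]\subseteq\mathfrak g^N\ \text{ for all }N,\qquad \mathfrak g^N\text{ is a subalgebra for }N\ge\kappa.\tag{2}$$

An $L$-module is the same thing as a $\tilde{\mathfrak g}$-module in which every vector is killed by some $\mathfrak g^N$ [CK].

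Let $\mathfrak g^\circ$ be the space of linear forms on $\mathfrak g$ that vanish on some $\mathfrak g^N$. By (2), the coadjoint action of $\tilde{\mathfrak g}$ makes it an $L$-module. Since $(\partial m)(a_{(n)})=n\,m(a_{(n-1)})$, it is free of rank $k$ over $H$.

## 3. Locally finite vectors

Call a module $M$ over a Lie superalgebra $\mathfrak s$ *smooth* if $\dim\mathfrak s m<\infty$ for every $m\in M$. In the setting of Section 2, every $L$-module is a smooth $\tilde{\mathfrak g}$-module.

For even $x\in\mathfrak s$ put

$$M^{(x)}=\{m\in M:\dim\Bbbk[x]m<\infty\}.$$

A subalgebra $\mathfrak n$ acts *locally finitely* if $\dim U(\mathfrak n)m<\infty$ for all $m$. The next lemma is familiar for finite-dimensional Lie algebras (cf. [F]). Smoothness is enough for its proof.

**Lemma 3.1.** *Let $M$ be a smooth $\mathfrak s$-module.*

*(a) $M^{(x)}$ is a submodule for every even $x\in\mathfrak s$.*

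*(b) If every even element of a subalgebra $\mathfrak n$ acts locally finitely on $M$, then so does $\mathfrak n$.*

*Proof.* (a) If $F$ is finite-dimensional and $x$-stable, then so is $F+\mathfrak sF$, because $xyf=[x,y]f+yxf$.

(b) The annihilator in $\mathfrak n$ of a homogeneous vector $m$ has finite codimension. Let $x_1,\dots,x_s$ be a homogeneous basis of a complement. By the Poincaré–Birkhoff–Witt (PBW) theorem, $U(\mathfrak n)m$ is spanned by the vectors $x_1^{k_1}\cdots x_s^{k_s}m$, with $k_i\le1$ for odd $x_i$. Applying the factors one at a time shows that this span is finite-dimensional. ∎

For the rest of this section, let $\mathfrak d$ be a Lie algebra of finite dimension $n\ge1$, and let $H=U(\mathfrak d)$, with PBW filtration $H_p$. This ring is a Noetherian domain. The rank of finitely generated $H$-modules is additive and vanishes exactly on torsion modules. If a finite-dimensional subspace $Q_0$ generates $Q$, then

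$$\dim H_pQ_0=(\operatorname{rk}Q)\,\frac{p^n}{n!}+O(p^{n-1}).\tag{3}$$

**Proposition 3.2.** *Let $\mathfrak d$ act by derivations on a Lie superalgebra $\mathfrak g$. Let $M$ be a smooth $(\mathfrak d\ltimes\mathfrak g)$-module that is finitely generated over $H$. Assume that $\mathfrak g$ acts by zero on every $H$-torsion subquotient of $M$.*

*Then $M$ has a submodule $P$ on which $\mathfrak g$ acts locally finitely and such that $M/(P+\mathfrak gM)$ is torsion.*

*Proof.* Note that $\mathfrak gM$ is a submodule. Call a submodule $P$ *large* if $M/(P+\mathfrak gM)$ is torsion. The module $M$ itself is large. Choose a large submodule $P$ of minimal rank.

Let $x\in\mathfrak g$ be even. By Lemma 3.1(a), $Q=P/P^{(x)}$ is a module, and $x$ acts injectively on it. We claim that $Q/\mathfrak gQ$ is torsion.

Choose a finite-dimensional subspace $Q_0$ generating $Q$ over $H$, and put $Q_p=H_pQ_0$. By smoothness, $\mathfrak gQ_0\subseteq Q_c$ for some $c$. In the enveloping algebra $\mathfrak gH_p\subseteq H_p\mathfrak g$, so

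$$xQ_p\subseteq Q_{p+c}\cap\mathfrak gQ .$$

Since $x$ is injective, the image of $Q_{p+c}$ in $Q/\mathfrak gQ$ has dimension at most

$$\dim Q_{p+c}-\dim Q_p=O(p^{n-1}).$$

By (3), this proves the claim.

Thus $P/(P^{(x)}+\mathfrak gP)$ is torsion, and so $P^{(x)}$ is large. By the minimality of the rank, $Q$ is torsion. Then $x$ acts on $Q$ both injectively and by zero, so $Q=0$.

Every even element of $\mathfrak g$ therefore acts locally finitely on $P$. Lemma 3.1(b) finishes the proof. ∎

## 4. Proof of Theorem A

### 4.1. Conformal superalgebras

By (T), Proposition 3.2 applies to $M=\mathfrak g^\circ$. The resulting submodule $P$ is finitely generated over $H$ and locally finite over $\mathfrak g$. Hence $P=HF$ for a finite-dimensional $\mathfrak g$-submodule $F$.

The annihilator $F^\perp\subseteq\mathfrak g$ is an ideal containing some $\mathfrak g^N$. Let $\pi:\mathfrak g\to\mathfrak a=\mathfrak g/F^\perp$ be the quotient map, and put

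$$\pi_\lambda(a)=\sum_n\frac{\lambda^n}{n!}\,\pi(a_{(n)})\in\mathfrak a[\lambda].$$

The relations of $\mathfrak g$ say that

$$\pi_\lambda(\partial a)=-\lambda\pi_\lambda(a),\qquad[\pi_\lambda(a),\pi_\mu(b)]=\pi_{\lambda+\mu}([a_\lambda b]).$$

So $\Phi(a)=\pi_{-\partial}(a)\in H\otimes\mathfrak a$ is $H$-linear, and

$$[\Phi(a)_\lambda\Phi(b)]=[\pi_\lambda(a),\pi_{-\partial-\lambda}(b)]=\Phi([a_\lambda b]).$$

Thus $\Phi:L\to\operatorname{Cur}\mathfrak a$ is a homomorphism.

Suppose that $z\neq0$ is a homogeneous central element with $\Phi(z)=0$. Put

$$M'=\{m\in M: m(z_{(n)})=0\text{ for all }n\}.$$

This is an $H$-submodule. It contains $F$ because $\Phi(z)=0$, and it contains $\mathfrak gM$ because each $z_{(n)}$ is central in $\mathfrak g$. So $M'\supseteq P+\mathfrak gM$, and $M'$ has finite codimension in $M$.

Write $z=\sum p_i(\partial)b_i$ and let $d=\max\deg p_i$. For $n\ge d$ we have $z_{(n)}\in\mathfrak g^{n-d}\setminus\mathfrak g^{n-d+1}$. Hence the $z_{(n)}$ span an infinite-dimensional space. Since $M$ separates the points of $\mathfrak g$, the codimension of $M'$ is infinite, a contradiction. So $\Phi$ is injective on the centre.

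By the classical Ado theorem, $\mathfrak a_{\bar0}$ has a nonzero faithful finite-dimensional module. Inducing it to $\mathfrak a$ gives a faithful finite-dimensional $\mathfrak a$-module $U$. Let $L$ act on $H\otimes U$ through $\Phi$. The kernel of the adjoint representation is the centre, so $L\oplus(H\otimes U)$ is faithful. It is free of finite rank. ∎

### 4.2. Pseudoalgebras

This subsection is not used later. We may assume $\mathfrak d\ne0$. Let $H=U(\mathfrak d)$, with coproduct $\Delta$ and antipode $S$, and let $L$ be a finite torsion-free Lie $H$-pseudo-superalgebra.

As in [BDK], the algebra $X=H^*$ is an $H$-bimodule, with $\langle hx,f\rangle=\langle x,S(h)f\rangle$ and $\langle xh,f\rangle=\langle x,fS(h)\rangle$. If $[a*b]=\sum_i(f_i\otimes g_i)\otimes_He_i$, then the annihilation algebra $\mathfrak g=X\otimes_HL$ has bracket

$$[x\otimes a,\,y\otimes b]=\sum_i(xf_i)(yg_i)\otimes e_i .$$

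The algebra $\mathfrak d$ acts on $\mathfrak g$ by derivations through its left action on $X$.

Embed $M=\operatorname{Hom}_H(L,H)$ in $\mathfrak g^*$ by $\langle\phi,x\otimes a\rangle=\langle x,S\phi(a)\rangle$. The coadjoint action of $H$ is $(h\phi)(a)=\phi(a)S(h)$. Evaluating on generators of $L$ and applying $S$ embeds $M$ in a free $H$-module of finite rank. In particular, $M$ is finitely generated.

*Smoothness.* For $\phi\in M$ define

$$(\delta\phi)(a\otimes b)=\sum_i(f_i\otimes g_i)\,\Delta\phi(e_i).$$

This lies in $\operatorname{Hom}_{H\otimes H}(L\otimes L,H\otimes H)$, which equals $M\otimes M$ because $L$ is finitely presented. Write $\delta\phi=\sum_j\phi_j'\otimes\phi_j''$. The bracket formula gives

$$\langle\phi,[u,v]\rangle=\sum_j\langle\phi'_j,u\rangle\langle\phi_j'',v\rangle\qquad(u,v\in\mathfrak g).\tag{4}$$

So $M$ is a smooth $(\mathfrak d\ltimes\mathfrak g)$-module.

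*Torsion subquotients.* By (4), $\delta$ is $H$-linear for the diagonal action on $M\otimes M$. For each subquotient $Q$ of $M$, it induces an $H$-linear map $Q\to M\otimes Q$ that encodes the action of $\mathfrak g$. The diagonal module $H\otimes Q$ is free, so $M\otimes Q$ is torsion-free. Hence $\mathfrak g$ acts by zero on $Q$ when $Q$ is torsion.

*Conclusion.* Proposition 3.2 now gives $P=HF$ and $\mathfrak a=\mathfrak g/F^\perp=F^*$ as before. By (4), $\delta F\subseteq F\otimes F$, and $\delta|_F$ is dual to the bracket of $\mathfrak a$. Define an $H$-linear map $\Phi:L\to H\otimes\mathfrak a$ by

$$(1\otimes\phi)\Phi(a)=\phi(a)\qquad(\phi\in F).$$

Pairing either $[\Phi(a)*\Phi(b)]$ or $(1\otimes_H\Phi)[a*b]$ with $\phi\in F$ gives $(\delta\phi)(a\otimes b)$. So $\Phi$ is a homomorphism to $\operatorname{Cur}\mathfrak a$.

Let $z$ be central with $\Phi(z)=0$. The $H$-linear map $M\to H$, $\phi\mapsto S\phi(z)$, kills $P+\mathfrak gM$. Since $H$ is torsion-free, this map is zero. A finitely generated torsion-free module over a two-sided Noetherian domain embeds in a free module, so $z=0$. Again $L\oplus(H\otimes U)$ is faithful. ∎

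## 5. Decomposing finite modules; proof of Theorem C

In this section $\Bbbk=\mathbb C$. We use the following form of the classification of finite irreducible modules. It combines the conformal Cartan–Jacobson theorem of D'Andrea and Kac [DK, §8] (see also [BDK, Theorem 14.5]) with the semisimple case treated by Cheng and Kac [CK].

**(CJ)** *Let $Q$ be a finite irreducible module, with nonzero action, over a finite Lie conformal algebra. Then $Q\cong H\otimes U$ with $\dim U<\infty$, in such a way that the algebra acts by operators of the form (1).*

Let $L$ be a finite torsion-free Lie conformal superalgebra. For a homomorphism $\rho:L_{\bar0}\to\mathrm{Vir}$, write $\rho(a)=f_a(-\partial)\ell$. The formula $a_\lambda u=f_a(\lambda)\partial u$ defines an $L_{\bar0}$-module $Hu$ of rank one. Let $\mathfrak n_\rho$ be the annihilator of $u$ in $\tilde{\mathfrak g}_{\bar0}$.

Then $\mathfrak n_\rho$ is a subalgebra, spanned by the coefficients of $a_\lambda-f_a(\lambda)\partial$ for $a\in L_{\bar0}$. It contains $\mathfrak g^N_{\bar0}$ for large $N$, and

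$$\tilde{\mathfrak g}_{\bar0}=\mathbb C\partial\oplus\mathfrak n_\rho .$$

**Lemma 5.1.** *The linear form $a\mapsto f_a(0)$ determines $\rho$.*

*Proof.* We have

$$\rho([a_\lambda b])=f_a(\lambda)f_b(-\partial-\lambda)(\partial+2\lambda)\ell.\tag{5}$$

Setting $\partial=0$ shows that the form determines all products $f_a(\lambda)f_b(-\lambda)$.

Suppose $\rho'$ has the same form. Then either $\rho=\rho'=0$, or $f'_a=qf_a$ for all $a$, with a fixed nonzero rational function $q$. In the second case, (5) gives $q(\lambda+\mu)=q(\lambda)q(\mu)$. The only nonzero rational solution is $q=1$. ∎

**Proposition 5.2.** *Let $V$ be a finite torsion-free $L$-module. There are homomorphisms $\rho_1,\dots,\rho_r:L_{\bar0}\to\mathrm{Vir}$, an element $e\in L_{\bar0}$, and distinct scalars $c_1,\dots,c_r$ such that, with $x_i=e_{(0)}-c_i\partial$:*

*(a) the sum of the $L$-submodules $V^{(x_i)}$ is direct and has finite codimension in $V$;*

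*(b) $\mathfrak n_{\rho_i}$ acts locally finitely on $V^{(x_i)}$.*

*Proof.* Regard $V$ as an ungraded $L_{\bar0}$-module, and take a maximal chain of saturated submodules. In each factor $Q$ of this chain, every nonzero submodule has torsion quotient. By (T), it therefore contains $\mathfrak g_{\bar0}Q$. So $\mathfrak g_{\bar0}Q$ is zero or irreducible. After refining, we obtain a finite chain in which every factor is irreducible or has zero action.

To each factor $Q$ attach a homomorphism $\rho$, called its *type*. If the action is zero, take $\rho=0$. Otherwise take the Virasoro component of the action given by (CJ). In both cases, $\mathfrak n_\rho$ preserves a finite-dimensional subspace generating $Q$. By Lemma 3.1(a), each element of $\mathfrak n_\rho$ acts locally finitely on $Q$.

Let $\rho_1,\dots,\rho_r$ be the distinct types that occur. By Lemma 5.1, we can choose $e$ so that the corresponding values $c_i=f^{(i)}_e(0)$ are distinct. Then $x_i\in\mathfrak n_{\rho_i}$, and the $x_i$ commute with each other and with $\partial$.

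An $H$-linear locally finite operator on a finite $H$-module is annihilated by a nonzero polynomial over $\mathbb C$. Applying this to every factor gives nonzero $p_i\in\mathbb C[t]$ with

$$p_1(x_1)\cdots p_r(x_r)V=0.$$

For $i\ne j$ and any nonzero $p,q\in\mathbb C[t]$, the polynomials $p(t-c_i\partial)$ and $q(t-c_j\partial)$ are coprime in $\mathbb C(\partial)[t]$. The primary decomposition of $e_{(0)}$ on $\mathbb C(\partial)\otimes_HV$ now gives (a).

For (b), intersect the chain with $V^{(x_i)}$. Each resulting factor embeds in a factor of some type $\rho_j$.

- If $j=i$, every element of $\mathfrak n_{\rho_i}$ acts locally finitely on it.
- If $j\neq i$, it is torsion by coprimality, and hence finite-dimensional.

Local finiteness of a single operator is preserved by extensions. Now apply Lemma 3.1(b). ∎

**Proof of Theorem C.** Let $V$ be the faithful module of Theorem A, and put $V_i=V^{(x_i)}$. The submodule $\bigoplus V_i$ has finite codimension. It is still faithful, since $a_\lambda p(\partial)v=p(\partial+\lambda)a_\lambda v$.

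Choose a finite-dimensional $\mathfrak n_{\rho_i}$-stable subspace $U_i$ generating $V_i$ over $H$. The induced module

$$W_i=U(\tilde{\mathfrak g})\otimes_{U(\mathfrak n_{\rho_i})}U_i=H\otimes U_i$$

maps onto $V_i$. Some $\mathfrak g^N$ kills $U_i$, so $W_i$ is an $L$-module. The coefficients of $a_\lambda-f_a^{(i)}(\lambda)\partial$ preserve $U_i$, so $L$ acts on $W_i$ by operators of the form (1). Therefore

$$L\hookrightarrow\bigoplus_i\mathrm{Vir}\ltimes\operatorname{Cur}\mathfrak{gl}(U_i).$$

Each $\mathfrak{gl}(U_i)$ embeds in a common $\mathfrak{sl}_n$, which proves the first assertion.

A nonzero homomorphism to $\mathrm{Vir}$ is surjective, because the leading coefficient in $\lambda$ of a nonzero expression (5) is a scalar multiple of $\ell$. So if $\mathrm{Vir}$ is not a quotient of $L$, then all $\rho_i$ vanish and $L$ embeds in some $\operatorname{Cur}\mathfrak{sl}_n$.

Conversely, every operator $a_{(0)}$ on $\operatorname{Cur}\mathfrak{sl}_n$ is locally finite. This property passes to subalgebras and their quotients. It fails in $\mathrm{Vir}$, where $\ell_{(0)}=\partial$. ∎

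**Remark (differential envelopes).** If $P$ is a Poisson algebra with a derivation $a\mapsto a'$, then $H\otimes P$ is a Lie conformal algebra under

$$[a_\lambda b]=\{a,b\}+\partial(a'b)+\lambda(ab)'$$

(see [KKP]). Take $P=\mathbb C[v]\otimes S(\mathfrak{sl}_n)$, with $v$ Poisson-central and with the derivation $d/dv$. Then $v$ and $\mathfrak{sl}_n$ generate $\mathrm{Vir}\ltimes\operatorname{Cur}\mathfrak{sl}_n$. By Theorem C, every finite torsion-free complex Lie conformal algebra embeds in $H\otimes P^{\oplus r}$ for some $n,r$. This is a Lie counterpart of the differential envelope theorem of [KN].

## 6. An embedding criterion; proof of Theorem D

Let $L$ be any Lie conformal superalgebra over $\Bbbk$. Call an $L$-module $V$ *uniformly local* if for all $a,b\in L$ there is $N$ such that

$$\Big(\frac{d}{d\lambda}-\frac{d}{d\mu}\Big)^Na_\lambda(b_\mu v)=0\quad\text{for all }v\in V.\tag{6}$$

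Replacing $v$ by $\partial v$ multiplies $a_\lambda(b_\mu v)$ by $\partial+\lambda+\mu$. So it suffices to check (6) on $H$-generators of $V$. In particular, finite modules are uniformly local. The property passes to quotients and finite direct sums.

For an even $H$-linear map $\psi:L\to V$ put

$$(d\psi)_\lambda(a,b)=a_\lambda\psi(b)-(-1)^{|a||b|}b_{-\partial-\lambda}\psi(a)-\psi([a_\lambda b]).\tag{7}$$

We call $\psi$ a *derivation* if $d\psi=0$. For example, $\partial:L\to L$ is a derivation.

**Proposition 6.1.** *Suppose there is an injective derivation $D$ from $L$ to a uniformly local module $V$. Then $L$ embeds in an associative conformal superalgebra $A$.*

*Moreover, suppose $N$ satisfies (6) for the pair $a,b$, and $N>\deg_\lambda a_\lambda D(b)$. Then the associative products $a_{(n)}b$ vanish in $A$ for $n\ge N$.*

*Proof.* We use the standard coefficient construction [Kac, R2]. The space $\operatorname{Coeff}V$ is spanned by symbols $v(n)$, $n\in\mathbb Z$, linear in $v$, subject to $(\partial v)(n)=-nv(n-1)$. The map $v\mapsto v(z)=\sum v(n)z^{-n-1}$ is injective. The Lie superalgebra $\operatorname{Coeff}L$ acts on $\operatorname{Coeff}V$ by

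$$a(z)v(u)=\sum_j(a_{(j)}v)(u)\,\delta_j(z,u),\qquad\delta_j(z,u)=\sum_{n\in\mathbb Z}\binom nj z^{-n-1}u^{n-j}.$$

Adjoin an even vector $\mathbf 1$, and put

$$W=\operatorname{Coeff}V\oplus\Bbbk\mathbf 1,\qquad a(n)\mathbf 1=(Da)(n).$$

Since $D$ is a derivation, $a(n)\mapsto(Da)(n)$ is a 1-cocycle. So $W$ is a $\operatorname{Coeff}L$-module. Regard each $a(z)$ as an element of $(\operatorname{End}W)[[z,z^{-1}]]$.

We check that these series are pairwise local for the associative product. First,

$$a(z)b(w)v(u)=\sum_{i,j}(a_{(i)}b_{(j)}v)(u)\,\delta_i(z,u)\delta_j(w,u).$$

We have $(z-u)\delta_i(z,u)=\delta_{i-1}(z,u)$, with $\delta_{-1}=0$. Match $\delta_i(z,u)\delta_j(w,u)$ with $\lambda^i\mu^j/(i!\,j!)$. Then multiplication by $z-w$ corresponds to $d/d\lambda-d/d\mu$. By (6), the series $(z-w)^Na(z)b(w)$ kills $\operatorname{Coeff}V$.

Second, $a(z)b(w)\mathbf 1=a(z)(Db)(w)$ is killed by $(z-w)^N$ when $N>\deg_\lambda a_\lambda D(b)$.

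Thus $(z-w)^Na(z)b(w)=0$. By Dong's lemma, the series $a(z)$ generate an associative conformal superalgebra $A$. The map $a\mapsto a(z)$ is a homomorphism $L\to A^{(-)}$. It is injective because $a(z)\mathbf 1=(Da)(z)$. ∎

**Proof of Theorem D(a).** A quadratic superalgebra has the form $L=H\otimes G$, with $[G_\lambda G]\subseteq G+\partial G+\lambda G$. Take $V=L$ and $D=\partial$.

For $a,b,v\in G$, the polynomial $[a_\lambda[b_\mu v]]$ has total degree at most 2 in $\lambda,\mu$. Also $[a_\lambda\partial b]$ has degree at most 2 in $\lambda$. By sesquilinearity, $L$ is a uniformly local module. Proposition 6.1 applies, with $N=3$ for $a,b\in G$. ∎

**Proof of Theorem D(b).** Recall from [R2] that $S(l)\le s$ means the following: every bracketed word $g_1{}_{(n_1)}\cdots{}_{(n_{l-1})}g_l$ in the generators vanishes when $\sum n_i\ge s$.

Let $\ell_1,\ell_2,\ell_3$ be the generators of $\mathrm{Vir}^{\oplus3}$. Define a module $V=\Bbbk[y_1,y_2,y_3]$ by

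$$\partial=y_1+y_2+y_3,\qquad(\ell_i)_\lambda f=(y_i+\lambda)\cdot f|_{y_i\mapsto y_i+\lambda}.$$

Let $L=\mathrm{Vir}^{\oplus3}\ltimes V$, with $V$ abelian. This algebra is torsion-free, and it is generated by $\ell_1,\ell_2,\ell_3$ and $v=1\in V$.

Give $\partial^k\ell_i$ the weight $2+k$, and give a homogeneous polynomial $f$ the weight $2+\deg f$. Then $a_{(n)}b$ has weight $\operatorname{wt}a+\operatorname{wt}b-n-1$. A word of length $l$ has weight $l+1-\sum n_i$, and nonzero homogeneous elements have weight at least 2. Hence $S(l)\le l$.

Suppose that $L\subseteq A^{(-)}$ with $A$ associative. For $i\ne j$, let $R(\mu)=(\ell_i)_\mu\ell_j\in A[\mu]$ be the associative product. The commutator acts by derivations of this product, so

$$[(\ell_i)_\lambda R(\mu)]=(\lambda-\mu)R(\lambda+\mu).$$

Comparing degrees in $\mu$ gives $R=0$.

Therefore the elements $u_i=\ell_i(0)$ of the associative algebra $\operatorname{Coeff}A$ satisfy $u_iu_j=0$ for $i\ne j$. Every term in the expansion of $[u_1,[u_2,[u_3,w]]]$ contains two adjacent distinct $u_i$, so this commutator vanishes for all $w$. For $w=v(n)$ it equals $(y_1y_2y_3)(n)$. Hence $y_1y_2y_3=0$ in $A$, a contradiction. ∎

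## 7. Proof of Theorem B

We must construct a derivation into a uniformly local module that is injective on the torsion. Lemma 7.1 kills a 2-cocycle by enlarging its coefficient module. Lemma 7.2 makes the enlarged module uniformly local when only one type $\rho$ is involved. In Section 7.3 we split the cocycle of the central extension according to type.

### 7.1. Killing cocycles

Let $L$ be finite and torsion-free, and let $V$ be an $L$-module. We recall the cochain complexes of [BKV]; see [BDSK, §2] for superalgebras.

The *basic* complex $\tilde C^\bullet(L,V)$ consists of the Chevalley–Eilenberg cochains of $\mathfrak g$ with values in $V$ that, for some $N$, vanish whenever an argument lies in $\mathfrak g^N$. Generating functions identify such $n$-cochains with sesquilinear, super-skew-symmetric maps $L^{\otimes n}\to V[\lambda_1,\dots,\lambda_n]$.

Multiplication by $\partial+\lambda_1+\dots+\lambda_n$ is an endomorphism $\tilde\partial$ of this complex. It is injective in positive degrees, and its cokernel is the *reduced* complex $C^\bullet(L,V)$.

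Since $L$ is free over $H$, the space $C^n(L,V)$ for $n\geq1$ consists of all sesquilinear super-skew-symmetric maps with values in

$$V[\lambda_1,\dots,\lambda_n]/(\partial+\lambda_1+\dots+\lambda_n)\cong V[\lambda_1,\dots,\lambda_{n-1}].$$

Indeed, such a map can be lifted on a basis and then skew-symmetrized. In particular, $C^1(L,V)=\operatorname{Hom}_H(L,V)$, and the differential on even maps is (7).

**Lemma 7.1.** *Every $L$-module $V$ embeds in an $L$-module $\mathcal O$ such that every cocycle in $C^2(L,\mathcal O)$ is a coboundary.*

*Proof.* Embed $V$ in the coinduced $\tilde{\mathfrak g}$-module $E=\operatorname{Hom}_H(U(\tilde{\mathfrak g}),V)$. As a $\mathfrak g$-module, $E=\operatorname{Hom}_\Bbbk(U(\mathfrak g),V)$. Let $\mathcal O\subseteq E$ consist of the vectors killed by some $\mathfrak g^N$. By (2), it is an $L$-module, and it contains $V$.

We first show that $\tilde C^\bullet(L,\mathcal O)$ is exact in positive degrees. Let $\gamma$ be a cocycle of degree $n\ge1$. Choose $N\ge\kappa$ such that $\gamma$ vanishes whenever an argument lies in $\mathfrak p=\mathfrak g^N$. By Cartan's formula, $\gamma$ is $\mathfrak p$-invariant. So it is a cocycle of the relative complex

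$$C^\bullet(\mathfrak g,\mathfrak p;E)=\operatorname{Hom}_\Bbbk(K_\bullet,V),\qquad K_n=U(\mathfrak g)\otimes_{U(\mathfrak p)}\Lambda^n(\mathfrak g/\mathfrak p).$$

The complex $K_\bullet$ is exact in positive degrees. Indeed, its associated graded complex for the PBW filtration is the Koszul complex $S(\mathfrak g/\mathfrak p)\otimes\Lambda^\bullet(\mathfrak g/\mathfrak p)$ (cf. [BGG]).

Hence $\gamma=d\beta$ for a relative cochain $\beta$. By (2), $\mathfrak g^{N+\kappa}$ acts by zero on $\mathfrak g/\mathfrak p$. Since $\beta$ is $\mathfrak p$-equivariant, its values are killed by $\mathfrak g^{N+\kappa}$. Thus $\beta\in\tilde C^{n-1}(L,\mathcal O)$, which proves exactness.

Now lift a reduced 2-cocycle to $\tilde\gamma\in\tilde C^2(L,\mathcal O)$. Then $d\tilde\gamma=\tilde\partial\eta$ for some 3-cochain $\eta$. Injectivity of $\tilde\partial$ gives $d\eta=0$, so $\eta=d\alpha$. The cochain $\tilde\gamma-\tilde\partial\alpha$ is closed, hence exact, and it lifts the given cocycle. ∎

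### 7.2. Automatic uniform locality

**Lemma 7.2.** *Let $L$ be finite and torsion-free. Suppose that $\tilde{\mathfrak g}_{\bar0}=\Bbbk\partial+\mathfrak n$ for a subalgebra $\mathfrak n$ acting locally finitely on $\mathfrak g^\circ$. Then every $L$-module $V$ that is finitely generated over $U(\tilde{\mathfrak g})$ is uniformly local.*

*Proof.* Let $F$ be a finite-dimensional generating subspace of $V$, killed by $\mathfrak g^N$. The space $U(\mathfrak n)\cdot(\mathfrak g^N)^\perp\subseteq\mathfrak g^\circ$ is finite-dimensional. For some $N'$, its annihilator $\mathfrak p\subseteq\mathfrak g$ satisfies

$$\mathfrak g^{N'}\subseteq\mathfrak p\subseteq\mathfrak g^N,\qquad[\mathfrak n,\mathfrak p]\subseteq\mathfrak p.$$

Hence $\mathfrak p$ kills $R=U(\mathfrak n)F$.

Choose odd elements $y_1,\dots,y_s$ spanning $\mathfrak g_{\bar1}$ modulo $\mathfrak p$. Then

$$\tilde{\mathfrak g}=\Bbbk\partial+\sum_i\Bbbk y_i+(\mathfrak n+\mathfrak p),$$

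and $\mathfrak n+\mathfrak p$ preserves $R$. By the PBW theorem, $V=HV'$, where $V'$ is the sum of the spaces $y_{i_1}\cdots y_{i_k}R$ with $0\le k\le s$.

By (2), if $\mathfrak g^m$ kills $v$, then $\mathfrak g^{m+\kappa}$ kills $\tilde{\mathfrak g}v$. So $\mathfrak g^{N'+(s+1)\kappa}$ kills both $V'$ and $\mathfrak gV'$. For fixed $a,b$, the polynomials $a_\lambda(b_\mu v)$ with $v\in V'$ therefore have bounded degree. This gives (6). ∎

### 7.3. Construction of the derivation

Let $\hat L$ be a finite Lie conformal superalgebra. It has a form $\hat L_0$ over a finitely generated subfield $\Bbbk_0\subseteq\Bbbk$, and $\Bbbk_0$ embeds in $\mathbb C$. If $\mathbb C\otimes_{\Bbbk_0}\hat L_0$ embeds in $A$, then $\hat L$ embeds in $\Bbbk\otimes_{\Bbbk_0}A$. So we may assume $\Bbbk=\mathbb C$.

The torsion $T$ of $\hat L$ is a finite-dimensional central ideal. Put $L=\hat L/T$. Then $\hat L$ is an $L$-module. Choose an even $H$-linear section $s:L\to\hat L$, and define

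$$\omega_\lambda(a,b)=[s(a)_\lambda s(b)]-s([a_\lambda b]),\qquad\gamma_\lambda(a,b)=s([a_\lambda b]).$$

Here $\omega$ is the cocycle of the central extension. In $C^2(L,\hat L)$, formula (7) gives

$$ds=2\omega+\gamma.\tag{8}$$

So $\gamma$ is also a cocycle. We work with $\gamma$ because it factors through the bracket.

**Step 1: splitting $L$.** Apply Proposition 5.2 to the module $L\oplus\mathfrak g^\circ$. The ideals $I_i=L^{(x_i)}$ form a direct sum of finite codimension in $L$. Let $J_i$ be the saturation of $\sum_{j\ne i}I_j$, and let

$$p_i:L\to L_i=L/J_i$$

be the quotient map. Each $L_i$ is finite and torsion-free.

Tensoring with $\mathbb C(\partial)$ shows that $L\to\bigoplus L_i$ is injective. It identifies $I_i$ with an ideal of finite codimension in the summand $L_i$. By (T), all brackets in $L_i$ have coefficients in $I_i$. Consequently,

$$[a_\lambda b]=\sum_i[p_i(a)_\lambda\,p_i(b)]\qquad(a,b\in L),\tag{9}$$

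where the $i$-th term is regarded as an element of $I_i[\lambda]\subseteq L[\lambda]$.

**Step 2: each $L_i$ satisfies the hypothesis of Lemma 7.2.** For some nonzero polynomial $q$, the operator $q(x_i)$ kills $I_i$. It is $H$-linear, so it also kills the torsion-free module $L_i$.

Since $[x_i,a_{(n)}]=(x_ia)_{(n)}$, the operator $q(-x_i)$ kills the submodule $\mathfrak g(L_i)^\circ\subseteq\mathfrak g^\circ$. By Proposition 5.2(b), $\mathfrak n_{\rho_i}$ acts locally finitely on this submodule. Its image in $\tilde{\mathfrak g}(L_i)$ is the required subalgebra.

**Step 3: the preimage $\hat I_i\subseteq\hat L$ of $I_i$ is an $L_i$-module.** We use a degree argument similar to [CK, Proposition 3.1] and [K2, Lemma 1].

Since $\dim T<\infty$, the operator $x_i$ is locally finite on $\hat I_i$. Let $i\ne j$, $a\in\hat I_i$ and $b\in\hat I_j$. Because $e_{(0)}$ is a derivation of $\hat L$,

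$$(c_j-c_i)\,\lambda\,[a_\lambda b]=x_j[a_\lambda b]-[(x_ia)_\lambda b]-[a_\lambda(x_jb)].$$

Let $a$ range over a finite-dimensional $x_i$-stable subspace, and $b$ over a finite-dimensional $x_j$-stable subspace. If some bracket $[a_\lambda b]$ is nonzero, choose one of maximal degree in $\lambda$. Then the left side has larger degree than the right side, which is impossible.

So $\sum_{j\ne i}I_j$ acts by zero on $\hat I_i$. By sesquilinearity, its saturation $J_i$ does too.

**Step 4: splitting and killing $\gamma$.** For $a,b\in L_i$, the bracket $[a_\lambda b]$ lies in $I_i[\lambda]$. So we can define $\gamma_i\in C^2(L_i,\hat I_i)$ by

$$(\gamma_i)_\lambda(a,b)=s([a_\lambda b]).$$

On triples of elements of $I_i$, we have $d\gamma_i=d\gamma=0$. Choose $p\neq0$ with $p(\partial)L_i\subseteq I_i$. By sesquilinearity, all values of $d\gamma_i$ are killed by

$$p(-\lambda_1)\,p(-\lambda_2)\,p(\partial+\lambda_1+\lambda_2).$$

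This operator is injective on $\hat I_i[\lambda_1,\lambda_2]$, so $d\gamma_i=0$.

By Lemma 7.1, there are an $L_i$-module $V_i\supseteq\hat I_i$ and an even $H$-linear map $\psi_i:L_i\to V_i$ with $d\psi_i=\gamma_i$. Replace $V_i$ by the submodule generated by $\hat I_i$ and $\psi_i(L_i)$. It is finitely generated over $U(\tilde{\mathfrak g}(L_i))$, so it is uniformly local by Step 2 and Lemma 7.2.

Regard each $V_i$ as an $L$-module, and glue it to $\hat L$ along $\hat I_i$:

$$V=\Big(\hat L\oplus\bigoplus_iV_i\Big)\Big/\Big\{\Big(\sum_iy_i,\,-y_1,\dots,-y_r\Big):y_i\in\hat I_i\Big\}.$$

This module is uniformly local, and the natural map $\hat L\to V$ is injective. By (9), the map $\psi=\sum_i\psi_ip_i:L\to V$ satisfies $d\psi=\gamma$.

**Step 5: the derivation.** Put $\theta=\frac12(s-\psi):L\to V$. By (8), $d\theta=\omega$. Define

$$D_0:\hat L\to V,\qquad D_0(s(a)+t)=\theta(a)+t\qquad(a\in L,\ t\in T).$$

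Then

$$D_0([s(a)_\lambda s(b)])=\theta([a_\lambda b])+\omega_\lambda(a,b)=a_\lambda\theta(b)-(-1)^{|a||b|}b_{-\partial-\lambda}\theta(a).$$

Since $T$ is central and is killed by $L$, the map $D_0$ is a derivation. It is the identity on $T$.

The map $D_1:\hat L\to L$, $D_1(s(a)+t)=\partial a$, is a derivation with kernel $T$. Thus

$$(D_0,D_1):\hat L\to V\oplus L$$

is an injective derivation into a uniformly local $\hat L$-module. By Proposition 6.1, $\hat L$ embeds in an associative conformal superalgebra. ∎

## References

[BDK] B. Bakalov, A. D'Andrea, V. G. Kac, *Theory of finite pseudoalgebras*, Adv. Math. 162 (2001), 1–140.

[BDSK] B. Bakalov, A. De Sole, V. G. Kac, *Computation of cohomology of Lie conformal and Poisson vertex algebras*, arXiv:1903.12059.

[BGG] I. N. Bernstein, I. M. Gelfand, S. I. Gelfand, *Differential operators on the base affine space and a study of $\mathfrak g$-modules*, in: Lie Groups and Their Representations, Halsted, 1975, 21–64.

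[BKV] B. Bakalov, V. G. Kac, A. A. Voronov, *Cohomology of conformal algebras*, Comm. Math. Phys. 200 (1999), 561–598.

[CK] S.-J. Cheng, V. G. Kac, *Conformal modules*, Asian J. Math. 1 (1997), 181–193; erratum, 2 (1998), 153–156.

[DK] A. D'Andrea, V. G. Kac, *Structure theory of finite conformal algebras*, Selecta Math. (N.S.) 4 (1998), 377–418.

[F] S. L. Fernando, *Lie algebra modules with finite-dimensional weight spaces, I*, Trans. Amer. Math. Soc. 322 (1990), 757–781.

[Kac] V. G. Kac, *Vertex Algebras for Beginners*, 2nd ed., Amer. Math. Soc., 1998.

[K1] P. S. Kolesnikov, *On finite representations of conformal algebras*, J. Algebra 331 (2011); arXiv:1005.3805.

[K2] P. S. Kolesnikov, *On the Ado theorem for finite Lie conformal algebras with Levi decomposition*, arXiv:1208.2373.

[KKP] P. S. Kolesnikov, R. A. Kozlov, A. S. Panasenko, *Quadratic Lie conformal superalgebras related to Novikov superalgebras*, arXiv:1912.03943.

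[KN] P. S. Kolesnikov, A. A. Nesterenko, *Differential envelopes of Novikov conformal algebras*, arXiv preprint, September 2024.

[Koz] R. A. Kozlov, *On universal conformal envelopes for quadratic conformal algebras*, arXiv:2212.03532.

[R1] M. Roitman, *Universal enveloping conformal algebras*, Selecta Math. (N.S.) 6 (2000), 319–345.

[R2] M. Roitman, *On embedding of Lie conformal algebras into associative conformal algebras*, J. Lie Theory 15 (2005), 575–588.
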